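\documentclass[aps,pra,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dn}{\delta n}
\newcommand{\Os}{O_*}

\begin{document}

\title{Light cones and sine-Gordon dynamics of a split Bose gas\\ from the many-body Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherently split one-dimensional Bose gas relaxes to a prethermalized state whose correlations spread in a light cone. The theory of this process rests on effective field theories whose errors have not been controlled. Here, we derive it from the many-body Schr\"odinger equation, in the thermodynamic limit and without using integrability or condensation. We treat dense gases whose interaction range is large compared with the healing length. For a time-dependent tunnel coupling, all equal-time correlation functions of the relative phase converge to those of a classical sine-Gordon field seeded by the shot noise of the splitting. Without tunneling, we prove the light-cone law and its finite-range generalization with an explicit error, which bounds the lifetime of the prethermalized correlations from below.
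\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum gas can look thermal long before it has thermalized. A central example in the review by Langen, Geiger and Schmiedmayer~\cite{Review} is a one-dimensional (1D) Bose gas that is rapidly split into two halves. Experiments showed that the relative phase of the halves prethermalizes~\cite{Gring}, that it does so inside a light cone~\cite{Langen13}, and that the resulting correlations fit a generalized Gibbs ensemble (GGE)~\cite{Langen15}.

The standard theory writes each field in terms of a density and a phase~\cite{Haldane,Mora} and keeps the quadratic part of the Hamiltonian. For the two-point phase correlation function, this gives~\cite{Bistritzer,Kitagawa,Langen13,Geiger}
\begin{equation}
C(z,t)=\exp\left[-\min(|z|,2ct)/\lambda_{\rm eff}\right],\qquad \lambda_{\rm eff}=2\hbar^2/mg. \label{cone}
\end{equation}
Here, $c$ is the speed of sound, $m$ the atomic mass and $g$ the interaction strength. With a tunnel coupling, the same reasoning leads to the sine-Gordon model~\cite{Gritsev}, which is often solved in the truncated Wigner approximation~\cite{DallaTorre,Horvath}. Corrections have been studied with kinetic and self-consistent methods~\cite{Buchhold,Nieuwkerk}, but these provide no error bounds.

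The closest rigorous results concern dense gases that are almost fully condensed. Deckert et al.~\cite{Deckert} derived the propagation of sound, and Petrat et al.~\cite{Petrat} the Bogoliubov dynamics, for a volume limited by a power of the density and for a fixed number of healing times. The same scaling has recently been studied with the thermodynamic limit taken first~\cite{Iterated}. Equation~\eqref{cone} poses a different problem. The phase fluctuations are of order one, so that the condensate is lost. Moreover, the number of healing times in $\lambda_{\rm eff}/c$ diverges at weak coupling. We know of no published derivation of Eq.~\eqref{cone} from a microscopic Hamiltonian with a controlled error.

In this paper, we give such a derivation and extend it to the nonlinear dynamics with tunneling. The interaction range may be arbitrarily small compared with $\lambda_{\rm eff}$, but it has to be large compared with the healing length. Strict contact interactions, which describe the rubidium experiments, are therefore not covered.

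\section{Non-equilibrium dynamics of a split Bose gas}

We consider $N=2nL$ bosons in two rings of length $L$ and set $\hbar=m=g=1$. Then $\lambda_{\rm eff}=2$, $c=\sqrt n$, and the healing length is $\xi=1/\sqrt n$. The interaction parameter is $\gamma=1/n$, so high density means weak coupling. With $\tau=ct$ and $\dn_\alpha=\Psi_\alpha^\dagger\Psi_\alpha-n$, the Hamiltonian is
\begin{equation}
H=\frac12\sum_{\alpha=1,2}\left[\int\partial\Psi_\alpha^\dagger\partial\Psi_\alpha+\iint V(x-y)\,\dn_\alpha(x)\dn_\alpha(y)\right]-J(\tau)\int\left(\Psi_1^\dagger\Psi_2+\Psi_2^\dagger\Psi_1\right). \label{H}
\end{equation}
It differs from the normally ordered form by a constant. The tunnel coupling $J$ is a fixed, piecewise smooth function of finite total variation.

The potential $V(x)=v(x/R)/R$ has a range $R\le R_0$, with $R_0$ fixed. Its shape $v$ is even, continuous, three times continuously differentiable away from the origin, and vanishes at infinity. We assume
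\begin{equation}
\int_0^\infty(1+x^4)|v'''|\,dx<\infty,\qquad \hat v(0)=1,\qquad \inf_k\,(1+k^2)\,\hat v(k)>0, \label{v}
\end{equation}
where a hat denotes the Fourier transform. An example is $v=e^{-|x|}/2$, and tails $|x|^{-3}$ are also allowed.

The gas before the splitting is in any translation-invariant state, pure or mixed. The splitting puts every atom into the superposition $(e^{i\phi_0}|1\rangle+|2\rangle)/\sqrt2$ of the two rings. Let $\varepsilon\ge\max(1,1/R)$ be an upper bound on the energy per atom before the splitting, computed as in Eq.~\eqref{H} for a single gas of mean density $2n$. Our small parameter is
\begin{equation}
\eta=\varepsilon w,\qquad w=\sqrt{R\xi}.
\end{equation}
An ideal condensate has energy at most $V(0)/2$ per atom. For the ground state, $\eta$ is thus of order $\sqrt{\xi/R}$.

To define the phase, we average over the length $w$ with the weight $b_z(x)={\rm sech}[(x-z)/w]/\pi w$:
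\begin{equation}
a_\alpha=\int b_z\Psi_\alpha,\qquad \rho_\alpha=\int b_z\Psi_\alpha^\dagger\Psi_\alpha,\qquad P_\alpha(z)=\xi\, e^{-(\rho_\alpha-n)/2n}a_\alpha,\qquad E(z)=P_2^\dagger(z)P_1(z).
\end{equation}
The exponential factor makes $E(z)$ a bounded version of the interference term $\Psi_2^\dagger\Psi_1/n$. Negative powers of $E$ will denote powers of $E^\dagger$.

The limiting phase is a classical random field that solves
\begin{equation}
\partial_\tau^2\phi=V*\left(\partial_z^2\phi-4J\sin\phi\right),\qquad \phi|_{\tau=0}=\phi_0,\qquad \partial_\tau\phi|_{\tau=0}=-V*\zeta. \label{SG}
\end{equation}
Here, $\zeta$ is Gaussian white noise with covariance $2\delta(z-z')$. For $R=0$ we set $V=\delta$, which gives the sine-Gordon equation. The linear waves have frequency $\omega(k)=k\,\hat V(k)^{1/2}$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let first $L\to\infty$, and then $n\to\infty$ such that $\eta\to0$ and $R\to R_*\ge0$. Let $\phi$ solve Eq.~\eqref{SG} with range $R_*$. For all $\tau\ge0$, points $z_1,\dots,z_p$ and signs $s_l=\pm1$,}
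\begin{equation}
\Big\langle\prod_lE(z_l)^{s_l}\Big\rangle_\tau\longrightarrow\mathbb E\exp\Big[i\sum_ls_l\phi(z_l,\tau)\Big]. \label{T1}
\end{equation}
\textit{The bare fields converge as well. For smooth complex $q$ of compact support, the distribution of $n^{-1}{\rm Re}\int q\Psi_2^\dagger\Psi_1$ tends to that of ${\rm Re}\int qe^{i\phi}$. After smearing with two such functions, $n^{-2}\langle\Psi_2^\dagger\Psi_1(z)\,\Psi_1^\dagger\Psi_2(z')\rangle_\tau$ tends to $\mathbb E\,e^{i\phi(z,\tau)-i\phi(z',\tau)}$.}

\medskip\noindent\textbf{Theorem 2.} \textit{Let $J=0$ and $\eta\le1$. For every $\tau\ge0$ and all sufficiently large $L$,}
\begin{equation}
\Big\langle\prod_lE(z_l)^{s_l}\Big\rangle_\tau=\exp\left[i\phi_0\sum_ls_l-\int\frac{dk}{2\pi}\,\hat V(k)\,\frac{\sin^2\omega\tau}{k^2}\,\Big|\sum_ls_le^{ikz_l}\Big|^2\right]+O(\eta^{1/2}+\eta\tau). \label{T2}
\end{equation}
\textit{The constant in the error depends only on $v$, $R_0$, $p$ and $\max|z_l|$.}
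\medskip

For $R\to0$ and two opposite signs at distance $z$, the integral in Eq.~\eqref{T2} becomes $\min(|z|,2\tau)/2$, which is Eq.~\eqref{cone}. The light cone survives the tunnel coupling. Indeed, for $R_*=0$ the phase $\phi(z,\tau)$ depends only on the noise in $[z-\tau,z+\tau]$, so correlations factorize beyond the distance $2ct$.

Theorem 2 also controls the prethermalized plateau. Fix $V$ with $\omega'\ne0$ almost everywhere, and let $\sum s_l=0$. For $1\ll\tau\ll1/\eta$, the Riemann-Lebesgue lemma replaces $\sin^2\omega\tau$ by $1/2$. The phase correlations are then those of a classical GGE with mode temperatures $k_BT_k=n\hat V(k)/2$. For the exponential potential,
\begin{equation}
C(z)=\exp\left\{-\left[|z|-R\,(1-e^{-|z|/R})\right]/\lambda_{\rm eff}\right\}.
\end{equation}
Starting from the ground state, this plateau persists at least as long as $t\ll\gamma^{-1/4}\lambda_{\rm eff}/c$.

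\section{Deriving the phase dynamics}

The only quantitative information we use about the evolved state is its energy. This idea comes from the modulated-energy method~\cite{Brenier,Golse}. We also use the fact that densities and currents generate phase imprints and deformations of space~\cite{Goldin}. The main new step is to turn the density-phase representation into operator equations with bounded errors.

We assume $\eta\le1$. The symbol $\lesssim$ hides constants independent of $n$, $R$, $\varepsilon$ and $L$. Functions are defined on the line and periodized. This does not increase their $L^1$ norms, and the other norms we need converge as $L\to\infty$.

\subsection{Length scales and energy}

The definitions imply
\begin{equation}
w\le1,\qquad w/R\le\eta,\qquad \xi=w^2/R\le\eta w,\qquad w\sqrt\varepsilon\le\eta, \label{scales}
\end{equation}
which we use throughout. For one gas and a real function $u$, we write $\Psi[u]=\int u\Psi$, and similarly $\partial\Psi[u]$ and $\dn[u]$. Further, $N[u]=\int u\Psi^\dagger\Psi$ and $\kappa[u]=\int u\Psi^\dagger\partial\Psi$, and the current is $j=(\kappa-\kappa^\dagger)/2i$. Subscripts $\pm$ denote the sum and the difference of the two gases.

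We measure the local energy of a vector by the norm
\begin{equation}
\|\psi\|_*=\|\psi\|+\sup_{\alpha,x}\frac{\|\Psi_\alpha(x)\psi\|}{\sqrt n}+\sup_{\alpha,x}\frac{\|\partial\Psi_\alpha(x)\psi\|}{\sqrt{n\varepsilon}}+\sup_{\alpha,I}\frac{\|\dn_\alpha[1_I]\psi\|}{(|I|+R)\sqrt{n\varepsilon}}, \label{norm}
\end{equation}
where $I$ runs over intervals and null sets of $x$ are ignored. Mixed states are purified.

The evolved state satisfies $\|\psi_\tau\|_*\lesssim1$ at all times. To see this, note that the splitting preserves the kinetic energy, halves the interaction energy and adds the shot-noise energy $NV(0)/4$. The operator multiplying $J$ has norm $N$. The two nonnegative terms in the bracket of Eq.~\eqref{H} therefore remain $\lesssim N\varepsilon$. Translation invariance now bounds the second and third terms of Eq.~\eqref{norm}. It also makes different Fourier modes of $\dn$ uncorrelated, so the last term is bounded because $|\hat1_I|^2\le\min(|I|^2,4/k^2)\lesssim(|I|+R)^2\hat V$.

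We write $Z=\Os(\delta)$ if $|\langle\chi|Z|\psi\rangle|\lesssim\delta\|\chi\|_*\|\psi\|_*$ for all $\chi,\psi$. We call $Z$ \textit{regular} if $\|Z\psi\|_*+\|Z^\dagger\psi\|_*\lesssim\|\psi\|_*$. An estimate $\Os(\delta)$ survives multiplication by regular operators on either side. For $\|\psi\|_*\le1$, we have
\begin{gather}
N[u]=\Os(n\|u\|_1),\qquad j[u]=\Os(n\sqrt\varepsilon\|u\|_1),\qquad \|(\Psi(x)-\Psi(y))\psi\|\le|x-y|\sqrt{n\varepsilon}, \label{basic}\\
\|\dn[u]\psi\|\lesssim\sqrt{n\varepsilon}\,(\|u\|_1+R\|u'\|_1)\le nw\sqrt\varepsilon\,(\|u\|_1+w\|u'\|_1). \label{dens}
\end{gather}
Equation~\eqref{dens} follows by decomposing the level sets of $u$ into intervals.

\subsection{Observables}

We first show that $P$ is regular and almost unitary. Abbreviate $b=b_z$ and $G=e^{-(\rho-n)/2n}$, so that $P=\xi Ga$. We have
\begin{equation}
\Psi(x)G=e^{-b(x)/2n}G\Psi(x),\qquad \rho G^2\lesssim n,\qquad \|\Psi[u]\psi\|^2\lesssim\langle\psi|\rho|\psi\rangle\quad\text{for }|u|\lesssim b. \label{G}
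\end{equation}
Hence $\|G\Psi[u]\|\lesssim\sqrt n$ for such $u$, and $\|P\|\lesssim1$. Moreover,
\begin{equation}
\Psi(x)P=e^{-b(x)/2n}P\Psi(x),\qquad \Psi(x)P^\dagger=e^{-b(x)/2n}P^\dagger\Psi(x)+\xi b(x)G,\qquad [\dn[u],P]=-\xi G\Psi[ub]. \label{Pcomm}
\end{equation}
These identities and their $x$ derivatives show that $P$ is regular, since $b,|b'|\lesssim n$ and $R\sqrt n\ge1$.

Next, $Ga-a=\Psi[be^{b/2n}](G-1)+\Psi[b(e^{b/2n}-1)]$ and $\rho(G-1)^2\lesssim(\rho-n)^2/n$. By Eqs.~\eqref{basic}--\eqref{G}, the vectors $P\psi$, $\xi a\psi$ and $\xi\Psi(z)\psi$ thus differ in norm by $\lesssim\eta\|\psi\|_*$. We also have $a^\dagger a=\rho-\int b\,(\Psi-a)^\dagger(\Psi-a)$, and Eq.~\eqref{G} gives $\|[P,P^\dagger]\|\lesssim1/nw$. Therefore
\begin{equation}
P^\dagger P=1+\Os(\eta),\qquad PP^\dagger=1+\Os(\eta),\qquad n^{-1}\Psi_2^\dagger\Psi_1(z)=E(z)+\Os(\eta). \label{unit}
\end{equation}

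Our second family of observables consists of the unitaries $e^{iA}$, where
\begin{equation}
A=n^{-1}j_-[f]+\xi\,\dn_-[h],\qquad \|f'\|_\infty+\|h'\|_\infty\lesssim w^{-1},\qquad \|f''\|_\infty\lesssim w^{-2}. \label{A}
\end{equation}
In each gas, $e^{iA}$ maps $\Psi(x)$ to $e^{i\vartheta(x)}F'(x)^{1/2}\Psi(F(x))$. Here, $F$ is the time-one flow of $\pm f/n$, and $\vartheta$ is the integral of $\pm\xi h$ along this flow. We have $|F'-1|\lesssim\xi$ and $|F''|+|\vartheta'|\lesssim1$. The operator $\dn[1_I]$ is mapped to $\dn[1_{F(I)}]+O(\sqrt n\,|I|)$. Thus $e^{iA}$ is regular, and so is its factor for each gas.

The canonical commutation relations and Eq.~\eqref{basic} give
\begin{equation}
[A,\tilde A]=\Os\!\left(\frac{\sqrt\varepsilon}{n}\|f\tilde f'-f'\tilde f\|_1+\xi\|f\tilde h'-\tilde fh'\|_1\right),\qquad [A,P]=\Os\!\left(\frac{\|f'\|_1}{nw}+\xi\|h\|_\infty\right), \label{comm}
\end{equation}
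where we used $\|f\|_\infty\le\|f'\|_1$ for decaying $f$. By Duhamel's formula, the same bounds control the errors made in merging two exponentials or in moving one past $P$.

\subsection{Phase and current}

The gradient of the phase should be the velocity $j/n$. To prove this, we use the exact identity
\begin{equation}
n\,\partial\Psi[u]-\kappa[u]a=-(\rho-n)\,\partial\Psi[u]+\iint b(x)u(y)\left[\Psi^\dagger(x)-\Psi^\dagger(y)\right]\Psi(x)\,\partial\Psi(y).
\end{equation}
Both terms on the right contain two small factors. Let $|u|\lesssim b$, multiply by $G$ from the left, and take the matrix element between vectors with $\|\chi\|_*,\|\psi\|_*\le1$. By Eq.~\eqref{dens}, the first term is $\lesssim nw\sqrt\varepsilon\sqrt{n\varepsilon}$. In the second, Eq.~\eqref{G} produces the scalar product of
\[
\left[e^{-b(x)/2n}\Psi(x)-e^{-b(y)/2n}\Psi(y)\right]\chi\qquad\text{and}\qquad G\Psi(x)\,\partial\Psi(y)\psi .
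\]
The left vector has norm $\lesssim(|x-y|+w)\sqrt{n\varepsilon}$. The squared norm of the right vector, integrated against $b(x)$, is $\lesssim n\|\partial\Psi(y)\psi\|^2\le n^2\varepsilon$. The Cauchy-Schwarz inequality yields
\begin{equation}
\mathcal R[u]:=n^{-3/2}G\left(n\,\partial\Psi[u]-\kappa[u]a\right)=\Os(\eta). \label{key}
\end{equation}

The factor $G$ was chosen such that $\kappa^\dagger$ cancels between $j$ and $\partial_z\rho=\kappa[b]+\kappa[b]^\dagger$. Using $[\kappa[b],G]=-N[bb']G/2n$, we find
\begin{equation}
\partial_zP-\frac in\,j[b_z]P=\mathcal R[b]+\frac{N[bb']}{2n^2}P=\Os(\eta). \label{grad}
\end{equation}
Let $U_z=\exp(ij[u_z]/n)$ with $u_z=\int_0^zb_y\,dy$, so that $u_z'=b_0-b_z$. The commutator of $j[u_z]/n$ and $j[b_z]/n$ is $\Os(\sqrt\varepsilon/nw)$. Thus $\partial_z(U_z^\dagger P(z))=\Os(\eta)$.

We integrate this from $0$ to $z$. We then replace $b_z$ by the wider weight $\beta_z$, defined like $b_z$ but with width $\sigma=\sqrt w$. This changes $u_z$ by $O(\sigma)$ in $L^1$, and hence $U_z$ by $\Os(\sigma\sqrt\varepsilon)=\Os(\eta^{1/2})$. Combining both gases gives
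\begin{equation}
E(z)=E(0)\,e^{ij_-[f_z]/n}+\Os(\eta^{1/2}+\eta|z|),\qquad f_z'=b_0-\beta_z. \label{string}
\end{equation}

\subsection{Equations of motion}

Let $\mathcal DZ=\partial_\tau Z+i\xi[H,Z]$, understood as a quadratic form. At finite $N$, the operators $P$, $P^\dagger$ and $e^{iA}$ preserve the form domain of $H$. For their products, $\mathcal D$ therefore obeys the product rule, and $\partial_\tau\langle Z\rangle=\langle\mathcal DZ\rangle$.

We begin with the Josephson relation. With $\Phi=V*\dn$, the kinetic and interaction terms of $H$ give
\begin{align*}
i[H_{\rm kin},P]&=\frac{i}{4n}\dn[b'']P-\frac i2\mathcal R[b']-\frac{i}{8n^2}N[b'^2]P,\\
i[H_{\rm int},P]&=-i\,\dn[V*b]P-i\xi G\int b\,\Phi\,(\Psi-a)-\frac i2V(0)P.
\end{align*}
In the first line, the last two terms are $\Os(\varepsilon)$, by Eqs.~\eqref{basic} and~\eqref{key} and $|b'|\le b/w$. In the second line, they are $\Os(\sqrt n\,\eta)$ and $\Os(\varepsilon)$, because $\|\Phi(x)\chi\|\lesssim\sqrt{n\varepsilon}\|\chi\|_*$. The commutator of the tunneling integral with $P_1$ is
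\[
\int\left[(1-e^{b/2n})\Psi_2^\dagger\Psi_1+(1-e^{-b/2n})\Psi_1^\dagger\Psi_2\right]P_1-\xi G_1a_2=\Os(1).
\]
Set $r=V*b_0-b_0''/4n$ and $Y=\xi\,\dn_-[r]$. Since $\|r\|_\infty+\|r'\|_1\lesssim\varepsilon$, Eq.~\eqref{Pcomm} gives $\|[Y,P]\|\lesssim\eta$. Hence, for every fixed integer $M$,
\begin{equation}
\mathcal D\,E(0)^M=-iM\,E(0)^MY+\Os(\eta). \label{jos}
\end{equation}

We turn to the current. Without tunneling, the momentum balance reads $i[H,j[f]]=\int f'\Pi$, where
\[
\Pi(z)=\partial\Psi^\dagger\partial\Psi-\tfrac14\partial^2\dn-\iint_{x<z<y}V'(y-x)\,[n+\dn(x)]\,[n+\dn(y)].
\]
Expanding the last term, including its sign, gives a constant, the linear term $n\Phi(z)$, and the remainder
\[
-\iint_{x<z<y}V'''(y-x)\,\dn[1_{(x,z)}]\,\dn[1_{(z,y)}].
\]
This remainder is $\Os(n\varepsilon)$, because $\int_0^\infty x(x+R)^2|V'''|\,dx\lesssim1$. The term $\partial\Psi^\dagger\partial\Psi$ obeys the same bound.

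The density obeys $i[H,\dn[h]]=j[h']$ without tunneling. The tunneling adds $\Os(|J|\xi\sqrt\varepsilon\|f\|_1)$ to the current part of $\mathcal DA$. To the density part it adds $-2iJn^{-1}\int h(\Psi_2^\dagger\Psi_1-\Psi_1^\dagger\Psi_2)$. With Eq.~\eqref{unit}, and a dot for $\partial_\tau$, we obtain
\begin{align}
\mathcal DA={}&n^{-1}j_-[\dot f+h']+\xi\,\dn_-[\dot h+V*f'-f'''/4n]-2iJ\int h\,(E-E^\dagger)\nonumber\\
&+\Os\big(\xi\varepsilon\|f'\|_1+\eta|J|(\|f\|_1+\|h\|_1)\big). \label{DA}
\end{align}

\subsection{Propagation of sound}

We now choose $f$ and $h$ such that the linear terms cancel. Let $X$ be a list of $p$ sources $(z_l,\tau_l,s_l)$ with times $\tau_l\in[0,T]$, and let $M=\sum s_l$. Define the propagator $K$ by $\hat K_\tau=\hat V\sin(\omega\tau)/\omega$. For $\tau\in[0,T]$, set
\begin{equation}
\hat\mu=\sum_ls_l\hat\beta_{z_l}\cos\omega(\tau_l-\tau),\qquad h=-\sum_ls_lK_{\tau_l-\tau}*\beta_{z_l},\qquad f'=Mb_0-\mu,\qquad W_X=E(0)^Me^{iA}, \label{W}
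\end{equation}
with $f$ vanishing at infinity. Then $\dot f=-h'$ and $\dot h=V*\mu$. The first two terms of Eq.~\eqref{DA} thus reduce to $MY+\xi\,\dn_-[\mu'']/4n$.

Equation~\eqref{v} implies $|\hat v|+|\hat v'|\lesssim(1+k^2)^{-1}$, and hence $|\omega'-1|\lesssim\min(1,R|k|)$. Direct estimates of the Fourier transforms give the conditions in Eq.~\eqref{A}, as well as
\begin{equation}
\|f\|_2+\|h\|_2\lesssim\sqrt{1+T},\qquad \|f'\|_2\lesssim w^{-1/2},\qquad \|h'\|_2+\sigma\|h''\|_2\lesssim\sigma^{-1/2}. \label{L2}
\end{equation}
For $L^1$ norms, we use Carlson's inequality $\|u\|_1^2\lesssim\|\hat u\|_2\|\hat u'\|_2$. In its comoving frame, each traveling wave in $\mu$ has the transform $\hat\beta_0e^{\pm i(\omega-k)(\tau_l-\tau)}$. This gives, for $0\le\nu\le3$,
\begin{equation}
\|\partial^\nu\mu\|_1\lesssim\sigma^{-\nu}\Lambda,\qquad \|f'\|_1\lesssim\Lambda,\qquad \Lambda=(1+TR/w)^{1/2}. \label{L1}
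\end{equation}

We insert Eqs.~\eqref{jos} and~\eqref{DA} into $\mathcal DW_X$, using $\mathcal De^{iA}=i\int_0^1e^{i\lambda A}(\mathcal DA)e^{i(1-\lambda)A}d\lambda$. The two terms containing $Y$ cancel up to the commutator $[A,Y]=\Os(\xi\|fr'\|_1)=\Os(\xi\varepsilon\Lambda)$. By Eqs.~\eqref{dens} and~\eqref{L1}, the term containing $\mu''$ obeys the same bound. For $\eta T\le1$, Eq.~\eqref{scales} gives $\xi\varepsilon\Lambda\lesssim\eta^2+\eta^{3/2}T^{1/2}\lesssim\eta$. We arrive at
\begin{equation}
\mathcal DW_X=2J\int dx\,h(x)\int_0^1d\lambda\,E(0)^Me^{i\lambda A}\left[E(x)-E^\dagger(x)\right]e^{i(1-\lambda)A}+\Os\big(\eta+\eta|J|(\|f\|_1+\|h\|_1)\big). \label{DW}
\end{equation}

\subsection{Shot noise and the light cone}

The initial value of $\langle W_X\rangle$ is fixed by the splitting. The split state obeys $\Psi_1(x)\psi_0=e^{i\phi_0}\Psi_2(x)\psi_0$. By Eq.~\eqref{unit} and the norm estimate preceding it, $E(0)^{\pm1}$ acts on $\psi_0$ as $e^{\pm i\phi_0}$, up to $O(\eta)$ in matrix elements. Thus $\langle W_X\rangle_0=e^{iM\phi_0}\langle e^{iA}\rangle_0+O(\eta)$.

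Write $A=A_j+A_n$ for the two terms in Eq.~\eqref{A}. Duhamel's formula gives
\[
\|(e^{iA}-e^{iA_n})\psi_0\|\le\|A_j\psi_0\|+\xi n^{-1}\|N_+[fh']\psi_0\|.
\]
In $\psi_0$, the atoms occupy the two rings independently and with equal probability. Cross terms between different atoms therefore vanish in $\|A_j\psi_0\|^2$, which is $\lesssim(\varepsilon\|f\|_2^2+\|f'\|_2^2)/n$. By Eqs.~\eqref{dens} and~\eqref{L2}, both terms on the right are $\lesssim\eta\sqrt{1+T}$.

The same independence gives $\langle e^{iA_n}\rangle_0=\langle\prod_i\cos\xi h(x_i)\rangle_0$, where $x_i$ are the atomic positions. The product differs from $\exp(-N_+[h^2]/2n)$ by $O(\xi^2\|h\|_\infty^2)$, uniformly in the positions. Here, $\|h\|_\infty^2\le\|h\|_2\|h'\|_2$. By Eq.~\eqref{dens}, $N_+[h^2]/2n$ equals $\|h\|_2^2$ up to a root-mean-square error $O(\eta(1+T))$. Altogether,
\begin{equation}
\langle W_X\rangle_0=\exp\left(iM\phi_0-\|h\|_2^2\right)+O(\eta(1+T)). \label{init}
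\end{equation}

We can now prove Theorem 2. It is trivial for $\eta\tau>1$, since $E$ is bounded. Otherwise, take all $\tau_l$ equal to the observation time $T$. At that time $h=0$ and $f=\sum s_lf_{z_l}$, so Eqs.~\eqref{unit}, \eqref{comm} and~\eqref{string} give
\begin{equation}
\prod_lE(z_l)^{s_l}=W_X+\Os(\eta^{1/2}). \label{final}
\end{equation}
For $J=0$, Eq.~\eqref{DW} shows that $\langle W_X\rangle$ changes by $O(\eta T)$ during the evolution. Finally, removing the smoothing $\beta$ from $\|h\|_2^2$ in Eq.~\eqref{init} costs $\lesssim\int dk\,\min(\sigma^2,k^{-2})\lesssim\sigma\le\eta^{1/2}$. This proves Eq.~\eqref{T2}.

\subsection{Tunnel coupling}

To prove Theorem 1, we fix $T$ and let the constants depend on it. For $|\tau|\le T$ and $0\le R\le R_0$, both $\hat K_\tau$ and $\partial_k\hat K_\tau$ are $\lesssim(1+|k|)^{-1}$ and continuous in $R$. For a fixed list $X$, the same bound holds for $\hat f$ and $\partial_k\hat f$. Carlson's inequality then gives $\|K_\tau\|_1+\|f\|_1\lesssim1$. With dominated convergence, it also shows that $h$ tends in $L^1$ and $L^2$ to
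\[
h_X^*(x,\tau)=-\sum_ls_lK^*_{\tau_l-\tau}(x-z_l),
\]
where $K^*$ is the propagator for the range $R_*$.

Let $X_\pm$ be the list $X$ with the extra source $(x,\tau,\pm1)$. For fixed $x$, Eqs.~\eqref{unit}, \eqref{comm}, \eqref{string}, \eqref{L2} and~\eqref{L1} give
\[
E(0)^Me^{i\lambda A}E(x)^{\pm1}e^{i(1-\lambda)A}=W_{X_\pm}+\Os(\eta^{1/2}).
\]
Both operators are bounded uniformly in $x$, and $h$ converges in $L^1$. The error therefore still vanishes after integration over $x$, and Eq.~\eqref{DW} becomes the hierarchy
\begin{equation}
\partial_\tau\langle W_X\rangle=2J(\tau)\int dx\,h_X^*(x,\tau)\left[\langle W_{X_+}\rangle-\langle W_{X_-}\rangle\right]+o(1), \label{hier}
\end{equation}
with an error that is bounded on $[0,T]$.

The classical field obeys the same hierarchy. Equation~\eqref{SG} is understood in its integral form $\phi(z,\tau)=\phi^\tau(z,\tau)$, where
\[
\phi^\tau(\cdot,\theta)=\phi_0-K^*_\theta*\zeta-4\int_0^\tau d\tau'\,J(\tau')\,K^*_{\theta-\tau'}*\sin\phi(\cdot,\tau').
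\]
The noise term is a well-defined Gaussian field because $K^*_\theta\in L^2$. Since $\|K^*_\theta\|_1\lesssim1$, Picard iteration of the last term in the supremum norm gives a unique solution. Differentiation shows that
\[
\mathcal W_X(\tau)=\mathbb E\exp\Big[i\sum_ls_l\phi^\tau(z_l,\tau_l)\Big]
\]
satisfies Eq.~\eqref{hier} with no error term. Its initial value $\exp(iM\phi_0-\|h_X^*\|_2^2)$ is the limit of Eq.~\eqref{init}.

We conclude with the iteration familiar from mean-field hierarchies~\cite{Spohn}. Let $\Delta_p(\tau)$ be the supremum of $\limsup|\langle W_X\rangle-\mathcal W_X|$ over all lists of $p$ sources and all times up to $\tau$. By Fatou's lemma, there is a constant $B$, independent of $p$, with
\[
\Delta_p\le B^p,\qquad \Delta_p(\tau)\le Bp\int_0^\tau\Delta_{p+1}(\tau')\,d\tau'.
\]
After $\nu$ iterations, $\Delta_p(\tau)\le\binom{p+\nu-1}{\nu}B^{p+2\nu}\tau^\nu\le(2B)^p(2B^2\tau)^\nu$. All $\Delta_p$ thus vanish for $\tau\le1/4B^2$. Repeating the argument on successive intervals of this length covers $[0,T]$. Together with Eq.~\eqref{final}, this proves Eq.~\eqref{T1}.

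\subsection{Interference statistics}

It remains to treat the bare fields. Let $S=n^{-1}{\rm Re}\int q\Psi_2^\dagger\Psi_1$ and $\tilde S={\rm Re}\int qE$. By Eq.~\eqref{unit}, $S-\tilde S=\Os(\eta)$. The operator $e^{i\tilde S}$ is regular by its power series. The operator $e^{iS}$ rotates each atom between the rings by an angle $O(|q|/n)$. It changes $\dn_\alpha[1_I]$ by an operator that is bounded, at fixed positions, by a multiple of $N_+[|q|]/n$. By Eq.~\eqref{dens}, it is regular as well.

Duhamel's formula now gives $\langle e^{iS}\rangle-\langle e^{i\tilde S}\rangle\to0$. The series for $\langle e^{i\tilde S}\rangle$ converges uniformly, and Eq.~\eqref{T1} gives the limit of each term. Since $q$ can be rescaled, this is convergence in distribution.

Moreover, $|S|$ is bounded by the commuting operator $N_+[|q|]/n$, which tends to a constant in mean square. Hence $\langle S^2\rangle$ converges too. Commutators of two such observables are $\Os(1/n)$, so polarization yields the two-point function. This completes the proof of Theorem 1.

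\section{Conclusion and perspectives}

For dense gases with a finite interaction range, light-cone prethermalization is a consequence of the microscopic dynamics. The limiting phase correlations are set by the shot noise of the splitting, and they are the same for all homogeneous initial states with $\eta\to0$. With a tunnel coupling, the truncated Wigner treatment of the sine-Gordon model becomes exact, even when the phase explores the full cosine potential.

Two questions remain open. The first is the regime $R\lesssim\xi$, where $\eta$ is no longer small. On heuristic grounds, a sudden splitting then deposits about the energy of one phase slip per length $\lambda_{\rm eff}$. A proof would have to show that this energy does not concentrate, which seems to require more than its conservation. The second is the evolution beyond $\tau\sim1/\eta$. Our bound on the lifetime is probably not sharp, and it does not tell how the coupling between common and relative modes eventually ends the plateau.

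\end{document}
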